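\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}

\title{The slowest trees in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round, the $H$-bootstrap process adds to a graph all edges that complete a copy of $H$. Let $M_H(n)$ be the largest number of rounds for which this can go on in a graph with $n$ vertices. Fabian, Morris and Szab\'o proved that $M_T(n)\le t^2/8+O(t)$ for every $t$-vertex tree $T$ and $n\ge 2t$, and conjectured that $M_T(n)\le t-1$ for large $n$. We show that the maximum of $M_T(n)$ over all $t$-vertex trees is $(1/32+o(1))t^2$, uniformly for all $n>t$. This improves their bound to an asymptotically optimal one and disproves the conjecture. In the remaining case $n=t$ the maximum is $(1/2+o(1))t^2$, which answers their question on spanning forests asymptotically. In both cases we determine the second-order term up to a factor $O(\log\log t)$.
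\end{abstract}
\maketitle

\section{Introduction}

Let $H$ and $G$ be graphs. The \emph{$H$-process} on $G$ is the sequence $G=G_0\subseteq G_1\subseteq\cdots$ of graphs on $V(G)$ in which \emph{round $i$} adds every non-edge $e$ of $G_{i-1}$ that lies in a copy of $H$ in $G_{i-1}+e$. Its \emph{running time} $\tau_H(G)$ is the least $i$ with $G_i=G_{i+1}$. The process goes back to work of Bollob\'as on weak saturation~\cite{Bol}, and he also proposed the study of the following parameter (see~\cite{BPRS}).

\begin{dfn}
The \emph{maximum running time} $M_H(n)$ is the largest value of $\tau_H(G)$ over all graphs $G$ with $n$ vertices.
\end{dfn}

\subsection{Previous work}
Cliques were considered first. Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Mat} found that $M_{K_4}(n)=n-3$. Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} showed that $M_{K_r}(n)$ is quadratic for $r\ge6$. Recently Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} bounded the coefficient of $n^2$, for any fixed $H$, in terms of a Tur\'an density.

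General graphs $H$ were studied by Fabian, Morris and Szab\'o in the series~\cite{FMS1,FMS2,FMS3}. They discovered that for a tree the running time is bounded independently of $n$. More precisely, by \cite[Theorem 1.2]{FMS2},
\begin{equation}\label{eq:old}
M_T(n)\le \tfrac18(t^2+6t+68)\qquad\text{for every $t$-vertex tree $T$ and all $n\ge 2t$.}
\end{equation}
They asked \cite[Question 8.1]{FMS2} for the value of
\[
M^*(t):=\max\Big\{\limsup_{n\to\infty}M_T(n): T\text{ is a tree with }t\text{ vertices}\Big\}.
\]
Stars give $M^*(t)\ge t-1$, and they conjectured that equality holds \cite[Conjecture 8.3]{FMS2}. The conjecture is repeated in their 2026 survey \cite[Conjecture 6.5]{Survey}. We know of no earlier improvement of either bound.

\subsection{Trees}
Our main theorem determines $M^*(t)$ asymptotically. It also replaces the condition $n\ge2t$ in \eqref{eq:old} by $n>t$.

\begin{thm}\label{thm:main}
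There are constants $c,C>0$ such that the following hold for all sufficiently large $t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every forest $T$ with $t$ vertices and every $n>t$,
\[
M_T(n)\le \frac{t^2}{32}-c\,\frac{t\log t}{\log\log t}.
\]
\item There is a tree $T$ with $t$ vertices such that, for every $n\ge t$,
\[
M_T(n)\ge \frac{t^2}{32}-C\,t\log t.
\]
\end{enumerate}
\end{thm}

Thus $M^*(t)=t^2/32-t(\log t)^{1+o(1)}$, and the conjecture fails for every large $t$.

\subsection{Spanning forests}
The proof of \eqref{eq:old} leads to the problem of maximising $M_F(f)$ over forests $F$ with $f$ vertices, which is \cite[Question 8.4]{FMS2}. The bounds given there for this maximum are $f-3$ and the trivial $\binom f2$. The trivial bound turns out to be asymptotically correct, even for trees.

\begin{thm}\label{thm:span}
There are constants $c,C>0$ such that the following hold for all sufficiently large $f$.
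\begin{enumerate}[label=\textup{(\alph*)}]
\item For every forest $F$ with $f$ vertices,
\[
M_F(f)\le \frac{(f+e(F))^2}{8}-c\,\frac{f\log f}{\log\log f}.
\]
\item There is a tree $F$ with $f$ vertices and $M_F(f)\ge f^2/2-Cf\log f$.
\end{enumerate}
\end{thm}

Since $e(F)<f$, the maximum is $f^2/2-f(\log f)^{1+o(1)}$. Part (b) also shows that the range $n>t$ in Theorem~\ref{thm:main}(a) cannot be extended to $n=t$.

\subsection{Summary}
As shown in~\cite{FMS2}, a $T$-process can be slow only while it imitates the process of a smaller forest $F$ on $v(F)$ vertices. We prove that a long imitation requires $t>2(v(F)+e(F))$. Together with Theorem~\ref{thm:span}(a), this gives the constant $1/32$. Theorem~\ref{thm:span}(a) itself comes from exchanging leaves and vertices of degree two within one copy of $F$. For the lower bounds we build a tree in which $O(\log f)$ vertices check that two pairs of the other vertices are consecutive in a fixed list. The process then adds the pairs on the list one at a time.

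\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:trees} we reduce Theorem~\ref{thm:main}(a) to Theorem~\ref{thm:span}(a). The latter is proved in Section~\ref{sec:span}, apart from one proposition, needed only for the second-order term, which is the subject of Section~\ref{sec:few}. Both lower bounds are proved in Section~\ref{sec:constr}, and Section~\ref{sec:concl} discusses what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. All implicit constants are absolute.

\subsection*{Graph notation}
A set $A$ is \emph{complete to} a disjoint set $B$ if all edges between them are present. A vertex is \emph{universal} if it is adjacent to all other vertices. In a forest, a \emph{leaf} is a vertex of degree one and a \emph{support} is a neighbour of a leaf. The neighbour of a leaf $v$ is denoted by $p(v)$. An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges to edges. The graph $H-e$ has the same vertex set as $H$.

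\subsection*{Graph bootstrap processes}
When a process $(G_i)_{i\ge0}$ is fixed, $V$ denotes its vertex set, $\tau$ denotes its running time, and ``at time $i$'' means ``in $G_i$''. The following form of the definition is used throughout.

\begin{obs}
If $e\in E(H)$ and $\phi$ embeds $H-e$ in $G_i$, then $\phi$ embeds $H$ in $G_{i+1}$. Every edge added in round $i+1$ equals $\phi(e)$ for some such $e$ and $\phi$.
\end{obs}

In particular, deleting the isolated vertices of $H$ does not change the process when $|V|\ge v(H)$.

\subsection*{Marked pairs}
As in~\cite{LNPS}, we select one of the edges added in each of the rounds $1,\dots,\tau$. We call these pairs \emph{marked}. Exactly $\binom{|V|}2-\tau$ pairs of vertices are unmarked.

\section{Trees}\label{sec:trees}

The main result of this section is the following reduction.

\begin{prop}\label{prop:reduce}
Let $H$ be a forest with $h\ge2$ vertices, none of them isolated, and let $n>h$. Then either $M_H(n)\le6h$, or there is a forest $F$ with
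\[
v(F)+e(F)\le e(H)/2\qquad\text{and}\qquad M_H(n)\le M_F(v(F))+6h .
\]
\end{prop}

We first deduce the upper bound of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $T$ has an edge. Apply Proposition~\ref{prop:reduce} to $T$ without its isolated vertices. If $M_T(n)\le 6t$ we are done. Otherwise we obtain a forest $F$ on $f$ vertices with $f+e(F)\le t/2$ and $M_T(n)\le M_F(f)+6t$. If $f\le t/5$, then $M_F(f)\le t^2/50$. If $f>t/5$, then Theorem~\ref{thm:span}(a) gives $M_F(f)\le t^2/32-\Omega(t\log t/\log\log t)$. Both cases give the result.
\end{proof}

The proof of Proposition~\ref{prop:reduce} follows the plan of \cite[Section 3]{FMS2}. The vertex cover and the two lemmas below are adapted from Lemmas 3.2 and 3.5 and Claim 3.6 there. What is new is the bound on $v(F)+e(F)$ and the fact that one spare vertex suffices.

Fix $H$ and $n$ as in the proposition, and an $H$-process on $n$ vertices with $\tau=M_H(n)\ge1$. Root each component of $H$. Working upwards from the leaves, put a vertex into $U$ if and only if it has a child outside $U$. Then $U$ meets every edge, and $u:=|U|\le h/2$. Set
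\[
F:=H[U],\qquad d(x):=|N_H(x)\setminus U|\quad(x\in U),\qquad \delta:=\min_{x\in U}d(x)\ge1 .
\]
Note that $e(H)=e(F)+\sum_{x\in U}d(x)$.

\begin{lem}\label{lem:join}
If $\phi$ embeds $H$ in $G_i$, then $\phi(U)$ is complete to $V\setminus\phi(U)$ at time $i+h$.
\end{lem}
\begin{proof}
List $U$ as $x_1,\dots,x_u$ with descendants before ancestors, and let $w$ lie outside the image of $\phi$. We show by induction that $\phi(x_j)w\in E(G_{i+j})$. Take a child $y\notin U$ of $x_j$. The other neighbours of $y$ are among $x_1,\dots,x_{j-1}$. So moving $y$ to $w$ gives an embedding of $H-x_jy$ in $G_{i+j-1}$, as required.

Now let $y\in V(H)\setminus U$ be arbitrary. Moving $y$ to $w$ gives an embedding of $H$ in $G_{i+u}$ that agrees with $\phi$ on $U$ and avoids $\phi(y)$. By the first paragraph, $\phi(y)$ is complete to $\phi(U)$ at time $i+2u\le i+h$.
\end{proof}

\begin{lem}\label{lem:univ}
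If $G_i$ has at least $u$ universal vertices, then $\tau\le i+h$.
\end{lem}
\begin{proof}
Let $j\ge i$, let $S$ be the set of universal vertices of $G_j$, and write $|S|=u+\sigma$.

Any vertex $v$ of degree at least $u+\delta-2$ in $G_j$ is universal in $G_{j+1}$. Indeed, let $w$ be a non-neighbour of $v$, and choose $x\in U$ with $d(x)=\delta$. Map $x$ to $v$, map $U\setminus\{x\}$ into $S$, and map $N_H(x)\setminus U$ to $w$ and $\delta-1$ further neighbours of $v$. Every injective extension of this map misses only the edge $vw$.

Suppose that round $j+1$ adds an edge $\psi(e)$, where $\psi$ embeds $H-e$ in $G_j$. Then $W:=\psi(U)\setminus S$ is non-empty and $|S\setminus\psi(U)|=|W|+\sigma$. At least $\delta|W|$ edges of $\psi(H)$ join $W$ to $V\setminus\psi(U)$. Since $H$ is a forest, at most $2|W|+\sigma-1$ of them end in $S$. Discarding $\psi(e)$, we are left with at least
\[
(\delta-2)|W|-\sigma\ge(\delta-2-\sigma)|W|
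\]
edges of $G_j$ from $W$ to $V\setminus(S\cup W)$. So some vertex of $W$ has degree at least $u+\delta-2$ in $G_j$, and becomes universal.

Hence every round after $i$ creates a universal vertex until the process stabilises. Once there are at least $u+\delta-2$ of them, the next graph is complete. This gives $\tau\le i+\delta\le i+h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Fix an embedding $\phi$ of $H$ in $G_1$ and put $A:=\phi(U)$. By Lemma~\ref{lem:join}, $A$ is complete to $V\setminus A$ from time $h+1$ onwards. Call an embedding $\psi$ of $H$ \emph{displaced} if $\psi(U)\ne A$. We prove three statements, the last two of which give the proposition.
\begin{enumerate}[label=(\roman*)]
\item If $j\ge h+1$ and there is a displaced embedding in $G_j$, then $\tau\le j+4h$.
\item $\tau\le M_F(u)+6h$.
\item If $\tau>6h$, then $e(H)\ge 2u+2e(F)$.
\end{enumerate}

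\smallskip\noindent\textbf{Stage (i):}
Suppose that $x\in U$, and that at some time $i\ge h+1$ a vertex $z\notin A$ has at least $d(x)$ neighbours outside $A$. We claim that
\begin{equation}\label{eq:two}
z\text{ and }\phi(x)\text{ are universal at time }i+h.
\end{equation}
To see this, keep $\phi$ on $U\setminus\{x\}$, map $x$ to $z$, and map $V(H)\setminus U$ injectively into $V\setminus(A\cup\{z\})$ so that $N_H(x)\setminus U$ goes to neighbours of $z$. There is room because $n>h$, and the result embeds $H$ in $G_i$. By Lemma~\ref{lem:join}, at time $i+h$ both $A$ and $(A\setminus\{\phi(x)\})\cup\{z\}$ are complete to their complements. This implies \eqref{eq:two}.

Now let $\psi$ be a displaced embedding in $G_j$ and pick $z\in\psi(U)\setminus A$. At time $j+h$, the vertex $z$ is adjacent to all vertices outside $A\cup\psi(U)$. There are at least $h+1-2u$ of these, and $h+1-2u\ge\delta$. For $\delta=1$ this follows from $h\ge2u$, and for $\delta\ge2$ from $h\ge\delta u+1$. By \eqref{eq:two}, $z$ is universal at time $j+2h$. It then has $n-u-1\ge h-u$ neighbours outside $A$, so \eqref{eq:two} applies to every $x\in U$. Thus all of $A$ is universal at time $j+3h$, and Lemma~\ref{lem:univ} gives (i).

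\smallskip\noindent\textbf{Stage (ii):}
Let $j:=h+2+M_F(u)$. If there is a displaced embedding in $G_j$, then (ii) follows from (i). Otherwise each edge added in rounds $h+2,\dots,j$ has an end in $A$. It therefore lies inside $A$ and completes a copy of $F$ there. Conversely, for $i\ge h+1$ and $e\in E(F)$, every embedding of $F-e$ in $G_i[A]$ extends to an embedding of $H-e$ in $G_i$. So $G_{h+1}[A],\dots,G_j[A]$ are the first terms of an $F$-process on $u$ vertices. Hence round $j$ adds nothing, and $\tau<j$.

\smallskip\noindent\textbf{Stage (iii):}
Suppose that some $x\in U$ either has $d(x)=1$, or has $d(x)=2$ and is adjacent to a leaf $y\notin U$. Keep $\phi$ on $U\setminus\{x\}$, map $y$ to $\phi(x)$ in the second case, and map all other vertices, including $x$, injectively into $V\setminus A$. At time $h+1$ at most one edge is missing. So there is a displaced embedding in $G_{h+2}$, and $\tau\le6h$ by (i).

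If $\tau>6h$, it follows that $d(x)\ge2$ for all $x\in U$. Moreover, if $d(x)=2$, then $x$ has a child $y\notin U$ that is not a leaf. Any child of $y$ is the top vertex of a component of $F$, and different vertices $x$ give different components. As $F$ has $u-e(F)$ components,
\[
e(H)=e(F)+\sum_{x\in U}d(x)\ge e(F)+3u-(u-e(F))=2u+2e(F).\qedhere
\]
\end{proof}

\section{An upper bound for spanning forests}\label{sec:span}

Let $F$ be a forest with $f$ vertices, none of them isolated. Suppose that it has $k$ components, of which $k_0$ are single edges. Let $F'$ be the union of the other $k':=k-k_0$ components, and let $\ell$ and $s$ be the numbers of leaves and supports of $F'$. Note that $k'\le s\le\ell$.

A \emph{thread} is a path $a=a_0a_1a_2a_3$ in $F$ that contains no leaf and no support, and in which $a_1$ and $a_2$ have degree two in $F$. Fix a largest family of vertex-disjoint threads, let $q$ be its size, and put
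\[
\Lambda:=s\ell+2k_0(s+\ell)+k_0^2+(\ell+2k_0)q .
\]
Theorem~\ref{thm:span}(a) rests on three statements. The first two give its leading term.

\begin{prop}\label{prop:waste}
$\binom f2-M_F(f)\ge\Lambda+q^2/4-O(f)$.
\end{prop}

\begin{lem}\label{lem:count}
$\Lambda\ge fk/2$ and $f-\ell\le 2k_0+4q+7s$.
\end{lem}

\begin{prop}\label{prop:few}
Let $L$ be an independent set of leaves of $F$. If $\kappa\ge2$ is an integer with $f-|L|\le\kappa$ and $M_F(f)\ge\binom f2-\kappa f$, then $f\le\kappa^{O(\kappa)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:span}(a)]
If $F$ has an isolated vertex, then Proposition~\ref{prop:reduce} with $n=f$ gives $M_F(f)\le e(F)^2/8+6f$, which is more than we need. So assume that it has none.

Let $K:=\eps\log f/\log\log f$ for a small constant $\eps>0$, with $f$ large enough that $K\ge1$. Suppose that $M_F(f)>(f+e(F))^2/8-Kf$. Since $e(F)=f-k$, this implies
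\begin{equation}\label{eq:assume}
\binom f2-M_F(f)<\frac{fk}2-\frac{k^2}8+Kf.
\end{equation}
By Proposition~\ref{prop:waste},
\begin{equation}\label{eq:slack}
\Big(\Lambda-\frac{fk}2\Big)+\frac{q^2}4+\frac{k^2}8=O(Kf),
\end{equation}
and all three summands are non-negative by Lemma~\ref{lem:count}. Hence $k,q=o(f)$ and $s^2\le\Lambda=o(f^2)$. Lemma~\ref{lem:count} now shows that $\ell=(1-o(1))f$.

As $k\le s+k_0$, we have $\Lambda-fk/2\ge(\ell-f/2)(s+k_0+q)$. So \eqref{eq:slack} gives $s+k_0+q=O(K)$. Therefore $f-\ell=O(K)$, and the right-hand side of \eqref{eq:assume} is $O(Kf)$. Proposition~\ref{prop:few} applies to the set of leaves of $F'$ with some $\kappa=O(K)$. It yields $f\le f^{O(\eps)}$, a contradiction when $\eps$ is small.
\end{proof}

We now prove Lemma~\ref{lem:count} and Proposition~\ref{prop:waste}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Consider a component of $F'$ with $s_j$ supports, and put $r_j:=\max\{s_j-2,0\}$. Delete its leaves and root the remaining tree at a support. Every leaf of this tree is a support of $F$. So it has at most $r_j$ \emph{branch vertices}, by which we mean non-supports of degree at least three.

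From each branch vertex and each support other than the root, walk towards the root, stopping just before the next support or branch vertex. Omit the starting vertex if it is a support. This partitions the non-supports of the tree into at most $s_j-1+r_j$ paths whose inner vertices have degree two in $F$. Each path can be cut into threads with at most three vertices left over. Writing $r:=\sum_jr_j$ and $\nu:=v(F')-4q$, we obtain
\[
\nu\le\ell+4s-3k'+3r .
\]
Since $f=2k_0+4q+\nu$ and $r\le s$, the second assertion follows.

Summing over components also gives $\ell\ge2k'+r$ and $s\ge k'+r$. Hence $\nu+2k'\le4(s+\ell)$ and
\begin{align*}
2s\ell-k'\nu&\ge(2s-k')(\ell-2k')+k'^2-3k'r\\
&\ge(k'+2r)r+k'^2-3k'r=(k'-r)^2+r^2\ge0 .
\end{align*}
Using these two inequalities and $2k\le\ell+2k_0$, we get
\[
\frac{fk}2=\frac{k'\nu}2+\frac{k_0(\nu+2k')}2+k_0^2+2kq\le\Lambda.\qedhere
\]
\end{proof}

To find unmarked pairs, we exhibit auxiliary graphs that can change in only a few rounds. The next lemma abstracts the argument with merging blocks used for $K_{2,s}$ in \cite[Section 5]{FMS2}. A \emph{block} of a bipartite graph is a single vertex or a set inducing a connected complete bipartite graph.

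\begin{lem}\label{lem:blocks}
Let $(\Gamma_i)_{i\ge i_0}$ be an increasing sequence of bipartite graphs with the same parts. Suppose that the ends of every three-edge path in $\Gamma_i$ are adjacent in $\Gamma_{i+g}$, for all $i\ge i_0$. If $\Gamma_{i_0}$ can be partitioned into $N$ blocks, then $\Gamma_i\ne\Gamma_{i-1}$ for at most $(2g+1)N$ indices $i>i_0$.
\end{lem}
\begin{proof}
Let $i$ be the first such index. A new edge of $\Gamma_i$ joins two different blocks. Their union has diameter at most five, so it is a block of $\Gamma_{i+2g}$. Merge the two blocks, and use induction on $N$ with $i+2g$ in place of $i_0$.
\end{proof}

In the next two lemmas we consider an $F$-process on $f$ vertices. We fix a copy of $F$ in some $G_{i_0}$ and identify it with $F$. All times are at least $i_0$.

\begin{lem}\label{lem:leaves}
Let $L$ be an independent set of leaves of $F$ and $P:=N_F(L)$.
\begin{enumerate}[label=\textup{(\alph*)}]
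\item If $x\in P$ is adjacent to $w\in L$ at time $i$, then at time $i+2$ it is adjacent to every $w'\in L$ with $p(w')=p(w)$.
\item At most $11|P|$ rounds after $i_0$ add an edge between $P$ and $L$.
\end{enumerate}
\end{lem}
\begin{proof}
For $v,w\in L$, write $v\to w$ if $p(v)w$ is an edge. Exchanging two leaves shows that $v\to w$ at time $i$ implies $w\to v$ at time $i+1$. Permuting three leaves cyclically shows that $v\to w\to w'$ at time $i$ implies $w'\to v$ at time $i+1$, and so $v\to w'$ at time $i+2$. The last conclusion is trivial if two of the three leaves coincide. This proves (a).

Let $\Gamma_i$ consist of the edges of $G_i$ between $P$ and $L$. A path $p(v)\,w\,p(v')\,w'$ in $\Gamma_i$ gives $w\to v'$ at time $i+1$, then $v\to v'$ at time $i+3$, and then $v\to w'$ at time $i+5$. The stars of $F$ between $P$ and $L$ partition $\Gamma_{i_0}$ into $|P|$ blocks. So (b) follows from Lemma~\ref{lem:blocks}.
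\end{proof}

A leaf is \emph{linked} to a thread if it is adjacent to all four of its vertices. Two disjoint threads $a,b$ are \emph{linked} if $a_jb_{j'}$ is an edge whenever $\{j,j'\}\not\subseteq\{0,3\}$.

\begin{lem}\label{lem:threads}
In the following, $a,b,c$ denote disjoint threads, and $v,w$ denote distinct leaves that are not adjacent in $F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If at time $i$ the leaf $v$ is linked to $a$ and $b$, and $w$ is linked to $b$, then $w$ is linked to $a$ at time $i+4$.
\item If $c$ is linked to $a$ and $b$ at time $i$, then $a$ is linked to $b$ at time $i+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $a[x,y]$ for replacing the thread $a$ by the path $a_0xya_3$. Write $v[x]$ for attaching $x$ to $p(v)$ in place of $v$. Each row below describes a copy of $F$, obtained by permuting vertices, in which only the listed edge can be missing one round before the listed time. Each row may also be used with any of the threads reversed.

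For (a), use the following table, whose first row applies to the pairs $(v,b)$ and $(w,b)$ as well.
\[
\begin{array}{l|l|l}
\text{replacements}&\text{edge}&\text{present at time}\\\hline
a[v,a_2],\ v[a_1]&p(v)a_1&i+1\\
b[v,w],\ v[b_1],\ w[b_2]&vw&i+2\\
a[v,a_2],\ b[w,b_2],\ v[b_1],\ w[a_1]&p(w)a_1&i+2\\
a[v,w],\ v[a_1],\ w[a_2]&wa_3&i+3\\
a[w,a_2],\ w[a_1]&wa_2&i+4
\end{array}
\]
For (b), use the next table, also with $a$ and $b$ interchanged.
\[
\begin{array}{l|l|l}
\text{replacements}&\text{edge}&\text{present at time}\\\hline
a[c_2,a_2],\ b[c_1,a_1],\ c[b_1,b_2]&a_1b_3&i+1\\
a[a_1,b_1],\ b[c_1,b_2],\ c[a_2,c_2]&a_1b_1&i+2
\end{array}
\]
With the stated symmetries, these rows supply all the required edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:waste}]
Take an $F$-process on $f$ vertices with $\tau=M_F(f)\ge1$, and identify $F$ with a copy in $G_1$. Let $L_1$ consist of the leaves of $F'$ and one end of each single-edge component. Define $L_2$ in the same way using the other ends. Both sets are independent in $F$. We count unmarked pairs of three kinds, which are disjoint because threads contain no leaves or supports.

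\emph{Supports and leaves.} There are $s\ell+2k_0(s+\ell)+k_0^2$ pairs that join $L_j$ to $N_F(L_j)$ for some $j\in\{1,2\}$. By Lemma~\ref{lem:leaves}(b), only $O(f)$ of them are marked.

\emph{Leaves and threads.} A leaf and a thread of our family determine a \emph{bundle} of four pairs, those needed to link them. These $(\ell+2k_0)q$ bundles are disjoint. For $j\in\{1,2\}$, the bipartite graph of links between $L_j$ and the threads changes in $O(f)$ rounds, by Lemmas~\ref{lem:blocks} and~\ref{lem:threads}(a). If a bundle consists of marked pairs only, then the last of them is the marked pair of round $1$ or of one of these rounds. So all but $O(f)$ bundles contain an unmarked pair.

\emph{Pairs of threads.} Split the family of threads into two parts as evenly as possible. By Lemma~\ref{lem:threads}(b), applied twice, the graph of links between the parts satisfies the hypothesis of Lemma~\ref{lem:blocks} with $g=4$. The same argument with bundles gives $q^2/4-O(f)$ further unmarked pairs.
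\end{proof}

\section{Forests with few non-leaves}\label{sec:few}

In this section we prove Proposition~\ref{prop:few}. A process with few unmarked pairs stays sparse during its first $f$ rounds. We show that a forest with very few non-leaves cannot keep a sparse process going for that long.

\begin{proof}[Proof of Proposition~\ref{prop:few}]
We may assume that $f$ is large and $\kappa\le\log f$. Put $Q:=F-L$ and $P:=N_F(L)\subseteq V(Q)$. Fix an $F$-process on $f$ vertices with at most $\kappa f$ unmarked pairs. Then $\tau\ge f$ and $e(G_f)\le2\kappa f$.

Let $S_i$ be the union of the sets $\phi(P)$ over all embeddings $\phi$ of $F$ in $G_i$. By Lemma~\ref{lem:leaves}(b) and $v(Q)\le\kappa$, a vertex of $S_i$ receives new edges in at most $12\kappa$ rounds after round $i$. Counting the marked and unmarked pairs that meet $S_f$ gives
\[
|S_f|(f-1)/2\le f+12\kappa|S_f|+\kappa f,
\]
so $|S_f|=O(\kappa)$. Consequently only $O(\kappa^2)$ rounds $i\le f$ have $S_i\neq S_{i-1}$ or add an edge at $S_{i-1}$. We can therefore choose $1\le a\le b\le f-2$ with
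\begin{equation}\label{eq:long}
b-a=\Omega(f/\kappa^2)
\end{equation}
such that $S_a=S_{b+2}=:S$, and no edge at $S$ is added in rounds $a+1,\dots,b+2$.

We next remove the leaves from consideration. Let $\Phi=(V_x)_{x\in V(Q)}$ be a family of disjoint subsets of $V$. A map $\psi$ \emph{fits} $\Phi$ if $\psi(x)\in V_x$ for all $x\in V(Q)$. We call $\Phi$ a \emph{frame} if every map $V(Q)\to V$ that fits it extends to a bijection $V(F)\to V$ taking all edges at $L$ to edges of $G_a$.

\begin{clm}\label{clm:frames}
There is a collection of at most $\kappa^{O(\kappa)}\log f$ frames such that every embedding of $F$ in $G_b$ fits one of them.
\end{clm}
\begin{proof}
We use the colour-coding idea of Alon, Yuster and Zwick~\cite{AYZ}. A uniformly random map $V\to V(Q)$ is a left inverse of a given injection $V(Q)\to V$ with probability at least $\kappa^{-\kappa}$. There are at most $f^\kappa$ injections. By the union bound, some family $\mathcal X$ of $O(\kappa^{\kappa+1}\log f)$ maps contains a left inverse of each.

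Let $\phi$ embed $F$ in $G_b$, and let $\chi\in\mathcal X$ be a left inverse of $\phi|_{V(Q)}$. Divide $V$ into classes according to the $G_a$-neighbourhood in $\phi(P)$. The edges at $\phi(P)$ are the same in $G_a$ and $G_{b+2}$. So by Lemma~\ref{lem:leaves}(a), leaves in $L$ with a common neighbour in $F$ are mapped into the same class. Hence there are at most $2\kappa$ classes.

Set $V_x:=\{\phi(x)\}$ for $x\in P$. For other $x\in V(Q)$, let $V_x$ be the intersection of $\chi^{-1}(x)$ with the class of $\phi(x)$. These sets are disjoint. Any map fitting them agrees with $\phi$ on $P$, and uses as many vertices of each class as $\phi|_{V(Q)}$ does. It can be extended by placing each $v\in L$ in the class of $\phi(v)$, so we have a frame. This frame is determined by $\phi|_P$, a class for each vertex of $Q$, and $\chi$. That leaves at most $|S|^\kappa(2\kappa)^\kappa|\mathcal X|$ possibilities.
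\end{proof}

For a frame $\Phi$ in this collection, $x\in V(Q)$ and $i\in[a,b]$, define
\[
A_i(\Phi,x):=\{\psi(x):\psi\text{ embeds }Q\text{ in }G_i\text{ and fits }\Phi\}.
\]
These sets increase with $i$. Let $m\le\kappa^{O(\kappa)}\log f$ be the number of pairs $(\Phi,x)$.

Any map that fits a frame is injective. We may therefore combine different fitting embeddings on different components of a subforest of $Q$. Doing so for $Q-xy$ and using the definition of a frame, we see that
\begin{equation}\label{eq:rect}
A_i(\Phi,x)\text{ is complete to }A_i(\Phi,y)\text{ at time }i+1\qquad\text{for all }xy\in E(Q).
\end{equation}
Call $(\Phi,x)$ \emph{small} if $|A_b(\Phi,x)|\le\sqrt{2\kappa f}$. By \eqref{eq:rect} and $e(G_f)\le2\kappa f$, at least one of $(\Phi,x)$ and $(\Phi,y)$ is small whenever $xy\in E(Q)$. Let $Y$ be the union of the sets $A_b(\Phi,x)$ over all small pairs, so $|Y|\le m\sqrt{2\kappa f}$. We can split $[a,b]$ into at most $m|Y|+1$ intervals on each of which all the sets $A_i(\Phi,x)\cap Y$ are constant.

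\begin{clm}\label{clm:short}
Each such interval $[a',b']$ satisfies $b'-a'\le2m+1$.
\end{clm}
\begin{proof}
Assume $b'\ge a'+2$, and consider an edge added in a round $i\in[a'+2,b']$. It equals $\phi(xy)$ for an embedding $\phi$ of $F-xy$ in $G_{i-1}$. By Claim~\ref{clm:frames}, $\phi$ fits one of our frames $\Phi$. Also $xy\in E(Q)$, since no edge at $S$ is added. If both ends of the new edge were in $Y$, it would lie in $G_{a'+1}$ by \eqref{eq:rect}. So it has an end outside $Y$.

Let $v=\phi(x)$ be any such end. Then $(\Phi,x)$ is not small. Hence every neighbour $z$ of $x$ in $Q$ has $\phi(z)\in Y$, and so $\phi(z)\in A_{a'}(\Phi,z)$. Taking $z=y$ and using \eqref{eq:rect}, we get
\begin{equation}\label{eq:enter}
v\in A_i(\Phi,x)\setminus A_{i-2}(\Phi,x).
\end{equation}
Moreover, $v$ received an edge in round $i-1$. Otherwise all edges $v\phi(z)$ with $z\in N_Q(x)\setminus\{y\}$ lie in $G_{i-2}$. On the components of $Q-x$, combine the embeddings that witness $\phi(z)\in A_{a'}(\Phi,z)$ for $z\in N_Q(x)$, and send $x$ to $v$. This fitting map extends to an embedding of $F-xy$ in $G_{i-2}$, which forces $\phi(xy)\in E(G_{i-1})$, a contradiction.

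Start with an edge added in round $b'$ and repeat this argument backwards, keeping the same vertex $v$. We find that \eqref{eq:enter} holds for every $i\in[a'+2,b']$, with some pair $(\Phi,x)$ depending on $i$. Since $v$ enters each of the $m$ sets at most once, $\lfloor(b'-a')/2\rfloor\le m$.
\end{proof}

Claim~\ref{clm:short} and \eqref{eq:long} give $f/\kappa^2=O(m^3\sqrt{\kappa f})$. Thus $\sqrt f\le\kappa^{O(\kappa)}\log^3f$, and so $f\le\kappa^{O(\kappa)}$.
\end{proof}

\section{Constructions via simulation}\label{sec:constr}

As in the chain constructions of \cite{BPRS,BKPS,FMS3}, we arrange that each new edge triggers exactly one further edge. We first achieve this for a coloured tree, allowing only colour-preserving embeddings. We then simulate the coloured process by an ordinary one, in the spirit of \cite[Section 6]{FMS2}. The difficulty is that the embedding must stay rigid whichever edge of the tree is deleted. For this reason the constraints are imposed twice.

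\subsection*{The list of pairs}
Let $N$ be a large odd integer, let $D\ge18$ satisfy $2^D\ge N+2$, and let $X\supseteq[N]$ be a finite set. Put $e_0:=\{N-1,N\}$. List the pairs $\{a,a+d\}\subseteq[N]$ with $2\le d\le N-2$ as $e_1,\dots,e_m$, ordered first by $d$ and then by $a$. Here $m=\binom N2-N$.

Let $R$ be the set of quadruples $(a,b,a',b')$ of distinct elements of $[N]$ such that
\begin{equation}\label{eq:R}
(a',b')=(a+1,b+1)\qquad\text{or}\qquad(b,a',b')=(N,1,N+2-a).
\end{equation}
The first alternative describes the steps of the list on which $d$ stays the same. In the second, as $N$ is odd, the entries are distinct exactly when $3\le a\le N-1$. It describes the steps from $\{N-d,N\}$ to $\{1,d+2\}$ for $1\le d\le N-3$. Therefore
\begin{equation}\label{eq:list}
\big\{(\{a,b\},\{a',b'\}):(a,b,a',b')\in R\big\}=\big\{(e_i,e_{i+1}):0\le i<m\big\}.
\end{equation}

We test \eqref{eq:R} one binary digit at a time. For $j\in[D]$, let $\beta_j(z)$ be the coefficient of $2^{j-1}$ in the binary expansion of $z$. Consider the subsets of $[N]^4$ defined by
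\begin{align*}
&b<N,\quad\beta_j(a+1)=\beta_j(a')=\alpha,\quad\beta_j(b+1)=\beta_j(b')=\alpha'&&(\alpha,\alpha'\in\{0,1\}),\\
&b=N,\quad a'=1,\quad\beta_j(N+2-a)=\beta_j(b')=\alpha&&(\alpha\in\{0,1\}).
\end{align*}
Each of these six sets is a Cartesian product. We call them the \emph{$j$-boxes} and write them as $X^1_{j,p}\times\dots\times X^4_{j,p}$ with $p\in\ZZ_6$. A quadruple in $[N]^4$ satisfies \eqref{eq:R} if and only if it lies in a $j$-box for every $j\in[D]$.

\subsection*{The coloured tree}
We define a graph $B$ and a tree $Q$ on the vertex set $X\cup\{v^*\}\cup([D]\times\ZZ_{54})$. The vertex $(j,z)$ has colour $z\bmod9\in[0,8]$, the vertex $v^*$ has colour $9$, and $X$ is uncoloured.

The graph $B$ consists of
\begin{itemize}
\item the cycles $Z_j=(j,0)(j,1)\cdots(j,53)(j,0)$ for $j\in[D]$;
\item all edges from $(j,9p+2r-1)$ and $(j,9p+2r)$ to $X^r_{j,p}$, for $j\in[D]$, $p\in\ZZ_6$ and $r\in[4]$;
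\item all edges from $v^*$ to $X$ and to the vertices of colour $0$.
\end{itemize}
Fix distinct $x_1,\dots,x_4\in X$. The tree $Q$ consists of
\begin{itemize}
\item the paths $P_j=(j,9)(j,10)\cdots(j,53)(j,0)$ for $j\in[D]$;
\item the edges from $(j,2r-1)$ and $(j,2r)$ to $x_r$, for $j\in[D]$ and $r\in[4]$;
\item the edges from $v^*$ to $X\setminus\{x_2,x_4\}$ and to the vertices $(j,0)$;
\item the edges $x_1x_2$ and $x_3x_4$.
\end{itemize}
Put $Q^-:=Q-x_1x_2-x_3x_4$, and $B_i:=B+e_0+\dots+e_i$ for $i\in[0,m]$.

\begin{lem}\label{lem:coloured}
Let $e\in E(Q)$, and let $\pi$ be a colour-preserving permutation that embeds $Q-e$ in $B_i$. Then $\pi$ embeds $Q^-$ in $B$, and $(\pi(x_1),\dots,\pi(x_4))\in R$. Conversely, every quadruple in $R$ is the image of $(x_1,\dots,x_4)$ under a colour-preserving embedding of $Q^-$ in $B$.
\end{lem}
\begin{proof}
The map $\pi$ fixes $v^*$ and permutes $X$, so it sends every edge at $v^*$ to an edge of $B$.

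In $B_i$, a cycle vertex has exactly one neighbour on the cycles whose colour is larger by one modulo $9$. Hence each subpath of a $P_j$ that avoids $e$ is mapped into a single cycle, by a shift of the second coordinate through a multiple of $9$. In particular, a path $P_j$ not containing $e$ occupies all six vertices of colour $0$ on its cycle.

Suppose that $e$ lies on $P_j$. Both ends of $P_j$ have colour $0$, so both parts of $P_j-e$ go to the one cycle not occupied by another path. Their vertices of colour $0$ correspond to two complementary non-empty intervals of $\ZZ_6$. Shifts of such intervals are disjoint only when the shifts are equal. So $P_j$ is shifted as a whole in this case too.

Thus each cycle $Z_j$ contains the image of exactly one path. Its remaining vertices are $(j,9p+1),\dots,(j,9p+8)$ for some $p=p_j$, and these are images of vertices in $[D]\times[8]$. By their colours, $(j,9p+2r-1)$ and $(j,9p+2r)$ are images of two neighbours of $x_r$. At least one of the two corresponding edges of $Q$ differs from $e$. Hence $\pi(x_r)\in X^r_{j,p}$, and so both edges are mapped to edges of $B$. This shows that $\pi$ embeds $Q^-$ in $B$. It also shows that $(\pi(x_1),\dots,\pi(x_4))$ lies in a $j$-box for every $j$, and therefore in $R$.

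For the converse, choose $p_j$ so that the $j$-box with index $p_j$ contains the given quadruple. Rotate each $Z_j$ by $9p_j$, and permute $X$ so that $(x_1,\dots,x_4)$ goes to the quadruple.
\end{proof}

\subsection*{Removing the colours}
For every vertex $v$ of colour $c\in[0,9]$, take two new stars with $3c+6$ leaves each and join their centres to $v$. We call these two vertices \emph{$c$-centres} and call $v$ their \emph{owner}. Adding the same stars to $Q$ and to $B_i$ gives a tree $F$ and a graph $B_i^+$ on a common set of $|X|+O(D)$ vertices.

\begin{lem}\label{lem:uncolour}
Let $e\in E(F)$ and let $\phi$ embed $F-e$ in $B_i^+$. If $e\notin E(Q)$, then $\phi(e)\in E(B_i^+)$. If $e\in E(Q)$, then $\phi$ restricts to a colour-preserving permutation of $V(Q)$.
\end{lem}
\begin{proof}
Note that $\phi$ is a bijection. In $F$, a $c$-centre has degree $3c+7$, while every vertex that is not a centre has degree at most $4$ or at least $37$.

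Suppose that $\phi(y)$ is a $c$-centre. It has $3c+6$ neighbours of degree one in $B_i^+$. The preimage of each of these is either adjacent to $y$ or isolated in $F-e$, and $F-e$ has at most one isolated vertex. Hence $3c+5\le\deg_{F-e}(y)\le3c+7$. So $\deg_F(y)\in[3c+5,3c+8]$, and $y$ is a $c$-centre. Thus $\phi$ permutes the $c$-centres for every $c$.

If a centre $y$ is not an end of $e$, then $\phi$ maps its neighbourhood onto that of $\phi(y)$. Owners have degree at least two in $F-e$, so the owner goes to the owner and the leaves go to the leaves. At most one centre is an end of $e$, and every coloured vertex owns two. Hence $\phi$ permutes the vertices of each colour. If $e\in E(Q)$, then $\phi$ also permutes the added stars, and the second assertion follows.

If $e\notin E(Q)$, then $e$ is incident with a centre $y$, with owner $v$ say. For each coloured $v'\ne v$, the centres owned by $\phi(v')$ are the images of those owned by $v'$. So $\phi(y)$ is owned by $\phi(v)$, which settles the case $e=yv$. Finally let $e=yw$ with $w$ a leaf. Each neighbour of $\phi(y)$ of degree one is the image of $w$ or of another leaf at $y$. By counting, $\phi(w)$ is one of these neighbours.
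\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}(b)]
Given a large $f$, put $D:=\lceil\log_2f\rceil$ and choose $|X|=f-O(\log f)$ so that $v(F)=f$. Let $N$ be the largest odd integer with $N\le|X|$.

We claim that, for $0\le i<m$, one round of the $F$-process turns $B_i^+$ into $B_{i+1}^+$. Consider an added edge $\phi(e)$, where $\phi$ embeds $F-e$ in $B_i^+$. By Lemmas~\ref{lem:uncolour} and~\ref{lem:coloured}, $e$ is one of $x_1x_2$ and $x_3x_4$, and $(\phi(x_1),\dots,\phi(x_4))\in R$. The other of these two edges is mapped to one of $e_0,\dots,e_i$, since $B$ has no edges inside $X$. By \eqref{eq:list}, the added edge is $e_{i+1}$.

Conversely, by \eqref{eq:list} and Lemma~\ref{lem:coloured}, some colour-preserving embedding of $Q^-$ in $B$ sends $x_1x_2$ to $e_i$ and $x_3x_4$ to $e_{i+1}$. It extends to the added stars, so $e_{i+1}$ is indeed added. Therefore
\[
M_F(f)\ge m=\binom N2-N=\frac{f^2}2-O(f\log f).\qedhere
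\]
\end{proof}

One more simulation takes us from spanning trees to hosts of any order.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $f:=\lfloor t/4\rfloor$ and take $F$ from Theorem~\ref{thm:span}(b). Let $(G'_i)_{i\ge0}$ be an $F$-process with running time $M_F(f)$ on a set $A$ of $f$ vertices. Form a tree $T$ with $t$ vertices by attaching at least three new leaves to every vertex of $F$. For $n\ge t$, obtain $G_i$ from $G_i'$ by adding an independent set of $n-f$ vertices that is complete to $A$. We claim that $(G_i)_{i\ge0}$ is a $T$-process.

For $e\in E(F)$, every embedding of $F-e$ in $G_i'$ extends to an embedding of $T-e$ in $G_i$. Conversely, let $e\in E(T)$ and let $\phi$ embed $T-e$ in $G_i$. Each vertex of $F$ keeps at least two of its new leaves in $T-e$, and so we have $f$ disjoint stars. Since $A$ meets every edge of $G_i$ and $|A|=f$, exactly one vertex of each star is mapped into $A$. That vertex must be the centre. Hence $\phi(V(F))=A$.

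If $e\notin E(F)$, then $\phi(e)$ joins $A$ to its complement and is already present. If $e\in E(F)$, then $\phi(e)\in E(G'_{i+1})$. This proves the claim, and so $M_T(n)\ge M_F(f)\ge t^2/32-O(t\log t)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{The second-order term}
Our bounds on $t^2/32-M^*(t)$ differ by a factor of order $\log\log t$, and we have not been able to close this gap. The construction distinguishes $2^{\Theta(\kappa)}$ pairs using $\kappa$ non-leaves, whereas Claim~\ref{clm:frames} allows for $\kappa^{O(\kappa)}\log f$ frames.

\begin{quest}
Is $M^*(t)=t^2/32-\Theta(t\log t)$?
\end{quest}

\subsection{Small trees}
We have not optimised the constants, and Theorems~\ref{thm:main} and~\ref{thm:span} concern large trees only. Stars may still be the slowest among small trees.

\begin{quest}
What is the least $t$ with $M^*(t)>t-1$?
\end{quest}

\end{document}
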